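\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}^\vee}
\newcommand{\kk}{\Bbbk}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Nt}{\tilde{\mathcal{N}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\bD}{{}^{\mathrm{bimod}}D}
\newcommand{\pD}{{}^{p}D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
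\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{top}

\title[The thick affine flag variety and nilpotent orbits]{The perverse $t$-structure on the thick affine flag variety and nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov and Morton-Ferguson proved that, for Iwahori--Whittaker sheaves, the Radon transform from the thin to the thick affine flag variety carries the noncommutative Springer $t$-structure to the perverse one. They also showed that this fails for Iwahori-equivariant sheaves. We give a Langlands dual description of the perverse $t$-structure on the thick flag variety with no Whittaker condition. Lower bounds on perverse degree are those of the noncommutative Springer $t$-structure. Upper bounds are governed by finitely many graded vector spaces attached to nilpotent orbits, and no nonzero orbit can be omitted. We deduce that the two $t$-structures agree on an object and all its central twists exactly when the object is a perfect complex. We also find all the parahorics for which Whittaker averaging makes every convolution-exact sheaf tilting.
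\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a finite-dimensional flag variety, the long intertwining functor takes tilting perverse sheaves to projective ones, and so identifies category $\cO$ with its Ringel dual \cite{BBM}. For a loop group the corresponding functor, the Radon transform $R$, goes from the thin affine flag variety $X$ to the thick flag variety $Y$. Perverse sheaves on $Y$ form the Ringel dual of perverse sheaves on $X$ \cite{Y}.

Sheaves on $X$ have a Langlands dual description. By \cite{B}, the Iwahori-equivariant category $D^b_I(X)$ is the category of $G^\vee$-equivariant coherent complexes on the derived Steinberg variety $Z=\Nt\times^{\mathrm L}_{\g}\Nt$. These can also be viewed as complexes of bimodules over the noncommutative Springer resolution of \cite{BM}, which gives the \emph{noncommutative Springer} (NCS) $t$-structure $(\bD^{\le0},\bD^{\ge0})$. One would like to describe the perverse $t$-structure of $Y$ in the same terms.

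Bezrukavnikov and Morton-Ferguson did this for the anti-spherical quotient: on Iwahori--Whittaker sheaves, $R$ matches the NCS and perverse $t$-structures \cite[Theorem 1.1]{BMF}. For general sheaves they proved that perverse bounds on $R\cF$ imply NCS bounds on $\cF$, and they gave an example in which the two $t$-structures disagree \cite[Proposition 4.1, \S3.4]{BMF}. Taylor \cite{T} has since extended the exactness and tilting properties of Whittaker averaged central sheaves to integer coefficients. His results also concern the Whittaker part of the category.

Our main result treats the whole category. Restrict the coherent complex attached to $\cF\in D^b_I(X)$ to the zero section $\cB\times\cB$, twist by $\cO(-\rho,-\rho)[\dim\cB]$, and take cohomology. On the resulting complex each $\xi\in\g$ acts by an operator $\iota_\xi$ of degree $-1$. For a nilpotent $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$, the \emph{microlocal stalk} $\mu_e(\cF)$ is the cohomology of $d+\iota_e$, graded by cohomological degree plus $h$-weight. It is finite-dimensional. Let $\nabla_w$ be the costandard sheaves, indexed by the extended affine Weyl group $W$.

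\begin{theorem}\label{thm:main}
There is a finite subset $\Sigma\subset W$, depending only on $G$, such that the following holds for every $\cF\in D^b_I(X)$.
\begin{enumerate}[label=(\alph*)]
\item $R\cF\in\pD^{\ge0}(Y)$ if and only if $\cF\in\bD^{\ge0}$.
\item The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $R\cF\in\pD^{\le0}(Y)$;
\item $\mu_e(\nabla_x*\cF*\nabla_y)$ lies in degrees $\le0$ for all nilpotent $e$ and all $x,y\in W$;
\item the bound in \emph{(ii)} holds for all nilpotent $e$ and all $x,y\in\Sigma$;
\item $\cF\in\bD^{\le0}$, and the bound in \emph{(ii)} holds for all nilpotent $e\ne0$ and all $x,y\in\Sigma$.
\end{enumerate}
\end{enumerate}
The same is true for $\cF$ equivariant only for the pro-unipotent radical $I_u$, if $\cF$ is replaced by its $I$-average inside $\mu_e$.
\end{theorem}

Part (a) is a short consequence of \cite[Proposition 4.1]{BMF}; the substance is in (b). Conditions (ii) and (iii) involve only $G^\vee$, since the $\nabla_w$ act through the affine braid group. The theorem yields a description of the entire abelian category of perverse sheaves on $Y$ (Corollary \ref{cor:heart}). No nonzero orbit can be left out of (iv) (Proposition \ref{prop:sharp}).

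Averages of Iwahori--Whittaker sheaves are perfect complexes, and for perfect complexes the stalks at $e\neq0$ vanish. This is why only the NCS $t$-structure appears in \cite[Theorem 1.1]{BMF}. Our next result gives the exact range of that phenomenon. Here $\cZ_V$ is the central sheaf attached to $V\in\mathrm{Rep}(G^\vee)$, and $\St'=\tilde{\mathfrak g}^\vee\times_{\g}\Nt$.

\begin{theorem}\label{thm:perfect}
For nonzero $\cF\in D^b_{I_u}(X)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cF$ corresponds to a perfect complex on $\St'$;
\item for every $V\ne0$, the lowest and highest perverse degrees of $R(\cF*\cZ_V)$ are the lowest and highest NCS degrees of $\cF$;
\item the perverse degrees of $R(\cF*\cZ_V)$ are bounded above independently of $V$.
\end{enumerate}
\end{theorem}

The second main theorem of \cite{BMF} says that Whittaker averaging makes convolution-exact sheaves tilting, as asked in \cite{AB}. The question makes sense for any parahoric. Let $S'$ be a set of simple affine reflections generating a finite group, and let $\theta_{S'}$ be convolution with the free-monodromic tilting sheaf of its longest element. For the set $S_f$ of finite simple reflections, this is Whittaker averaging followed by $I_u$-averaging.

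\begin{theorem}\label{thm:parahoric}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\theta_{S'}\cF$ is tilting for every convolution-exact $\cF\in\mathrm{Perv}_I(X)$;
\item $\theta_{S'}\cZ_V$ is tilting for every $V$;
\item $S'$ is conjugate to $S_f$ by an element of $W$ of length zero.
\end{enumerate}
\end{theorem}

The implication (iii)$\Rightarrow$(i) is \cite[Theorem 1.3]{BMF}, and the converse is new.

Theorem \ref{thm:main} is proved in two steps. Section \ref{sec:bounds} proves a spherical version, and Section \ref{sec:cells} reduces to it using the canonical cells of Lusztig and Xi \cite{LX}. The spherical version is a dg relative of a theorem of Achar and Hardesty \cite{AH}, who describe a co-$t$-structure on graded coherent sheaves on the nilpotent cone one orbit at a time, following work of Bezrukavnikov \cite{B06}. The weight count in Lemma \ref{lem:vanish} parallels theirs. We obtain the stalk bounds by a tensor power argument. The role of the $\nabla_x$ is modelled on braid positivity \cite{BM}. The stalks $\mu_e$ are a form of linear Koszul duality \cite{MR} and coherent singular support \cite{AG}, and their grading is the one familiar from Arthur parameters (cf.\ \cite{GLR}). We work throughout with coefficients of characteristic zero.

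\section{Preliminaries}

Let $G$ be a semisimple group over $\overline{\mathbb F}_p$, and let $\kk=\overline{\mathbb Q}_\ell$. We take $G$ adjoint, so that $\rho$ is a weight of $G^\vee$; the stratified components of $X$ and $Y$ do not depend on the isogeny type. Write $W=W_f\ltimes\Lambda=\Waff\rtimes\Omega$, and let $w_0\in W_f$ be the longest element. Let ${}^fW$ be the set of $w$ that are minimal in $W_fw$. Let $\cB$ be the flag variety of $G^\vee$, let $N=\dim\cB$, and let $r$ be the rank, so that $\dim\g=2N+r$. We identify $\g$ with its dual. The line bundle $\cO(\lambda)$ on $\cB$ is semiample for dominant $\lambda$. Functors are derived.

\subsection{Sheaves on the thin flag variety}
Let $\Delta_w$, $\nabla_w$, $\IC_w$ be the standard, costandard and simple perverse sheaves on $X$, and let $\delta$ be the unit for convolution. We have $\nabla_x*\nabla_y=\nabla_{xy}$ when lengths add, and $\Delta_{w^{-1}}$ is the inverse of $\nabla_w$. The Wakimoto sheaves $J_\lambda$ satisfy $J_\lambda*J_\nu=J_{\lambda+\nu}$, and $J_\lambda=\nabla_{t_\lambda}$ for dominant $\lambda$ \cite{AB}. We often omit the forgetful functor $\For:D^b_I(X)\to D^b_{I_u}(X)$.

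For $\cF$ in either category, put
\[
\tp(\cF)=\sup\{i:\Hom_{I_u}(\Delta_w,\cF[i])\ne0\text{ for some }w\in W\}.
\]
These groups are the costalks of $\cF$. So $\tp(\cF)\le0$ exactly when $\cF$ is an iterated extension of objects $\nabla_w[n]$ with $n\ge0$. For a simple reflection $s$ with $sw<w$, the object $\nabla_s*\nabla_w$ is an iterated extension of $\nabla_{sw}$, $\nabla_w$ and $\nabla_w[1]$. Hence
\begin{equation}\label{eq:subadd}
\tp(\cF*\cF')\le\tp(\cF)+\tp(\cF').
\end{equation}

Let $L=\IC_{w_0}[N]$ be the dualizing complex of $G/B\subset X$. There is a map $\delta\to L$ whose cone is an iterated extension of the $\nabla_u[\ell(u)]$, for $u\in W_f\smallsetminus\{1\}$. Thus $\tp(L)=0$. For $u\in W_f$ we have
\begin{equation}\label{eq:L}
L*\nabla_u\cong\nabla_u*L\cong L[\ell(u)],\qquad L*L\cong L\otimes H^\bullet(G/B)[2N].
\end{equation}

\subsection{The Radon transform}
By a sheaf on $Y$ we mean a compatible system of sheaves on the open subsets that are finite unions of Iwahori orbits. The functor $R$ is fully faithful. It sends $\nabla_w$ to the standard perverse sheaf $\tilde\Delta_w$ on the orbit $Y_w$, and it sends the indecomposable tilting sheaves $T_w\in\mathrm{Perv}_{I_u}(X)$ to the projective covers of the simple objects (\cite{Y}, \cite[Theorem 3.7]{BMF}).

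\begin{lemma}\label{lem:radon}
We have $R\cF\in\pD^{\le0}(Y)$ if and only if $\tp(\cF)\le0$. We have $R\cF\in\pD^{\ge0}(Y)$ if and only if $\Hom(\nabla_w,\cF[i])=0$ for all $w$ and all $i<0$.
\end{lemma}

\begin{proof}
In $D^b_{I_u}(X)$, the object $\cF$ is an iterated extension of the $\nabla_w\otimes C_w$, where $C_w=\mathrm{RHom}(\Delta_w,\cF)$. So $C_w$ is the stalk of $R\cF$ on $Y_w$, in the perverse normalization. The costalk is $\mathrm{RHom}(\tilde\Delta_w,R\cF)=\mathrm{RHom}(\nabla_w,\cF)$.
\end{proof}

For equivariant $\cF$ the second condition may be tested in either category, since a complex and its equivariant cohomology begin in the same degree.

\subsection{The coherent side}
Let $i:Z\to\St'$ be the inclusion. It is the derived zero locus of $r$ invariant functions, which are nilpotent on $\St'$.

\begin{theorem}[\cite{B}]\label{thm:B}
There are equivalences
\[
D^b_I(X)\cong\mathrm{DGCoh}^{G^\vee}(Z),\qquad D^b_{I_u}(X)\cong D^b\mathrm{Coh}^{G^\vee}(\St').
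\]
The first is monoidal. Under them $\For$ is $i_*$, the sheaf $J_\lambda$ is the line bundle $\cO(\lambda)$ on the diagonal, convolution with $\cZ_V$ is $-\otimes V$, and $\Xi=T_{w_0}$ is $\cO_{\St'}$. Whittaker averaging $\Av_\psi$ is the direct image under $\mathrm{pr}_2:\St'\to\Nt$.
\end{theorem}

We identify objects along these equivalences. The second category is also the bounded derived category of finitely generated equivariant modules over $A\otimes_{\cO(\g)}(A^0)^{\mathrm{op}}$, where $A$ and $A^0$ are the noncommutative Springer algebras. Projective modules correspond to vector bundles. This defines the NCS $t$-structures, for which $\For$ is $t$-exact and conservative; see \cite[\S2.4]{BMF}.

The $I$-averaging functor $\Av=i^*$ is left adjoint to $\For$. The object $\Av(\Delta_w)$ is an iterated extension of copies of $\Delta_w[j]$ with $0\le j\le r$. The object $\For\Av(\cF)$ is the Koszul complex of $r$ commuting nilpotent operators on $\cF$. By Nakayama's lemma, $\Av$ therefore preserves both $\tp$ and the highest NCS degree.

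\begin{proposition}[{\cite[Proposition 4.1]{BMF}}]\label{prop:BMF}
Let $\cF\in D^b_{I_u}(X)$. If $R\cF\in\pD^{\le0}(Y)$, then $\cF\in\bD^{\le0}$. If $R\cF\in\pD^{\ge0}(Y)$, then $\cF\in\bD^{\ge0}$.
\end{proposition}

\subsection{Tilting sheaves and cells}\label{sec:tilt}
The category $D^b_{I_u}(X)$ is the bounded homotopy category of tilting sheaves. For tilting $T$, let $m_z(T)$ be the quotient of $\Hom(T_z,T)$ by the radical; its dimension is the multiplicity of $T_z$ in $T$. Applying $m_z$ termwise and taking cohomology gives a cohomological functor $m_z^\bullet$ on $D^b_{I_u}(X)$. It records the terms of the minimal tilting complex. We have
\begin{equation}\label{eq:topm}
\tp(\cF)=\sup\{i:m^i_z(\cF)\ne0\text{ for some }z\}.
\end{equation}
Indeed, $\Hom(\Delta_w,T[i])=0$ for $i\ne0$, which gives ``$\le$''. Conversely, let $T_z$ be a summand of the last term of the minimal complex. A lift of $\Delta_z\hookrightarrow T_z$ to the preceding term would extend to $T_z$. It would then split $T_z$ off the differential, contrary to minimality.

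For $y\in\Waff$, let $\theta_y$ be left convolution with the free-monodromic tilting sheaf indexed by $y$. It preserves tilting sheaves. For equivariant $\cF$, the object $\theta_y\cF$ is an iterated extension of objects $\nabla_x*\cF$ with $x\le y$. For simple $s$ there is a triangle $\cF\to\theta_s\cF\to\nabla_s*\cF$.

Let $h_{y,x,z}\in\mathbb Z[v^{\pm1}]$ be the structure constants of the Kazhdan--Lusztig basis. The Koszul duality of Bezrukavnikov and Yun takes $T_x$ to an IC sheaf, $\Hom$ to $\Ext^\bullet$, and $\theta_y$ to convolution with an IC sheaf. Together with the decomposition theorem, it gives the following.

\begin{theorem}[{\cite[\S5]{BY}}]\label{thm:BY}
For $x,x',y,z\in\Waff$, the spaces $\Hom(T_{x'},T_x)$ and $m_z(\theta_yT_x)$ have gradings with these properties.
\begin{enumerate}[label=(\roman*)]
\item The radical of $\Hom(T_{x'},T_x)$ is its part of positive degree.
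\item The graded dimension of $m_z(\theta_yT_x)$ is $h_{y,x,z}$.
\item A morphism of degree $n$ induces a map $m_z(\theta_yT_{x'})\to m_z(\theta_yT_x)$ of degree $n$.
\end{enumerate}
\end{theorem}

Recall that $h_{y,x,z}$ lies in degrees $[-a(z),a(z)]$, where $a$ is Lusztig's function. The coefficient of $v^{-a(z)}$ is the coefficient of $\mathbf t_z$ in the product $\mathbf t_y\mathbf t_x$ in the asymptotic ring.

\begin{lemma}\label{lem:cells}
There is a finite set $\Sigma_0\subset\Waff$ with the following property. For every $x\in\Waff$ there are $y\in\Sigma_0$ and $z\in{}^fW$ such that $v^{-a(z)}$ occurs in $h_{y,x,z}$.
\end{lemma}

\begin{proof}
We use these facts from \cite[14.2, 18.4]{L03}. If $\mathbf t_z$ occurs in $\mathbf t_y\mathbf t_x$, then $z$ and $y$ are in the same right cell, so they have the same left descent set. We have $\mathbf t_y\mathbf t_x\ne0$ exactly when $y$ and $x^{-1}$ are in the same left cell. If $u$ and $x$ are in the same two-sided cell, then $\mathbf t_u\mathbf t_{u'}\mathbf t_x\ne0$ for some $u'$.

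By \cite{LX}, the two-sided cell of $x$ contains some $u\in{}^fW$. Choose $u'$ as above, and then choose $\mathbf t_y$ occurring in $\mathbf t_u\mathbf t_{u'}$ with $\mathbf t_y\mathbf t_x\ne0$. Then $y\in{}^fW$, and every $\mathbf t_z$ occurring in $\mathbf t_y\mathbf t_x$ has $z\in{}^fW$. The same $y$ serves for the whole right cell of $x$, and there are finitely many right cells \cite[Theorem 2.2]{L87}.
\end{proof}

We define $\Sigma$ to be the set of $x\in\Waff$ such that $x\le y$ or $x^{-1}\le y$ for some $y\in\Sigma_0$.

\section{Microlocal stalks}

\subsection{Definition}
Let $K=0\times^{\mathrm L}_{\g}0$. Its ring of functions is the exterior algebra $E$ on generators $\iota_\xi$ of degree $-1$, linear in $\xi\in\g$. Let $\cS=\mathrm{DGCoh}^{G^\vee}(K)$. Its objects can be represented by finite-dimensional equivariant dg $E$-modules. Convolution on $\cS$ is the tensor product over $\kk$, with the $\iota_\xi$ acting as derivations.

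\begin{definition}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\g$, possibly zero, and let $P$ be a bounded module in $\cS$. Give an element of cohomological degree $n$ and $h$-weight $m$ the total degree $n+m$. Then $d+\iota_e$ is a differential of total degree $1$, and we set $\mu_e(P)=H^\bullet(P,d+\iota_e)$. Let $\tau_e(P)$ and $\beta_e(P)$ be the highest and lowest degrees of $\mu_e(P)$, with the values $-\infty$ and $+\infty$ if $\mu_e(P)=0$.
\end{definition}

The filtration by weights gives a spectral sequence from $H^\bullet(P)$ to $\mu_e(P)$. So $\mu_e$ is well defined on $\cS$ and takes triangles to long exact sequences. It commutes with tensor products and duals. Up to isomorphism it depends only on the orbit of $e$.

The zero section of $\Nt\times\Nt$ gives maps
\[
Z\xleftarrow{\ j\ }\cB\times^{\mathrm L}_{\g}\cB=\cB\times\cB\times K\xrightarrow{\ q\ }K .
\]
Since $j$ is a base change of a regular embedding, $j^*$ preserves coherent complexes. Put
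\[
\Psi(\cF)=q_*\big(j^*\cF\,(-\rho,-\rho)\big)[N],\qquad
\Theta(P)=j_*\big(q^*P\,(-\rho,-\rho)\big)[N].
\]
The canonical bundle of $\cB$ is $\cO(-2\rho)$, so $\Theta$ is right adjoint to $\Psi$. We write $\mu_e(\cF)$, $\tau_e(\cF)$, $\beta_e(\cF)$ for the values on $\Psi(\cF)$.

Let $\kappa$ and $\kappa'$ be the sheaf $\cO_\cB(-\rho)$ on $0\times^{\mathrm L}_{\g}\Nt$ and on $\Nt\times^{\mathrm L}_{\g}0$. By base change, $\Psi(\cF)=\kappa*\cF*\kappa'[N]$ and $\Theta(P)=\kappa'*P*\kappa[N]$. Associativity of convolution gives
\begin{equation}\label{eq:assoc}
\begin{gathered}
\Psi(\cF*\Theta(P)*\cF')\cong\Psi(\cF)\otimes P\otimes\Psi(\cF'),\\
\Theta\Psi(\cF)\cong\Theta(\kk)*\cF*\Theta(\kk).
\end{gathered}
\end{equation}

\subsection{Two computations}

\begin{lemma}\label{lem:wak}
We have $\Psi(J_\lambda)\cong R\Gamma\big(\cB,\bigoplus_p\Omega^p(\lambda)[-p]\big)[2N]$, where $\iota_\xi$ acts by contraction with the vector field $\xi$. In particular, both $H^\bullet(\Psi\delta)$ and $\mu_e(\delta)$ are isomorphic to $H^\bullet(\cB)[2N]$.
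\end{lemma}

\begin{proof}
The pullback under $j$ of the structure sheaf of the diagonal is the structure sheaf of $\cB\times^{\mathrm L}_{\Nt}\cB$. Since $\Nt=T^*\cB$, this is $\bigoplus_p\bigwedge^pT_\cB[p]$, with $\iota_\xi$ acting by multiplication by $\xi$. Now tensor with $\cO(\lambda-2\rho)[N]=\Omega^N(\lambda)[N]$. For $\lambda=0$ the cohomology lies in even degrees and has trivial $G^\vee$-action, so the spectral sequence for $\mu_e$ degenerates.
\end{proof}

The next statement is known to experts (cf.\ \cite{BL}). We include a proof because the exact twist and shift matter.

\begin{lemma}\label{lem:L}
We have $L\cong\Theta(\kk)$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the direct image of $\IC_{w_0}$ under the affine map $Z\to\cB\times\cB$. By Theorem \ref{thm:B}, the multiplicity of $V^*$ in $R\Gamma(\mathcal M(\lambda,\nu))$ is
\begin{equation}\label{eq:mult}
\mathrm{RHom}_{I_u}(\Xi,\ J_\lambda*\IC_{w_0}*J_\nu*\cZ_V).
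\end{equation}
Suppose $s\in S_f$ fixes $\lambda$, and let $P_s$ be the minimal parahoric of $s$. Then $J_\lambda$ commutes with $\IC_s$. Indeed, for dominant $\lambda$ both products are the $*$-extension of the constant perverse sheaf on $P_st_\lambda P_s/I$, and any $s$-fixed $\lambda$ is a difference of dominant $s$-fixed ones. Since $\IC_{w_0}$ is a summand of a shift of $\IC_s*\IC_{w_0}$, the second argument in \eqref{eq:mult} is a summand of a $P_s$-equivariant complex.

The sheaf $\Xi$ is the projective cover of $\delta$ on $G/B$. So $\mathrm{RHom}(\Xi,-)$ counts the multiplicity of $\delta$ in the perverse cohomology of the $!$-restriction to $G/B$. This multiplicity is zero for $P_s$-equivariant complexes, and \eqref{eq:mult} vanishes. The same argument on the right applies if $s$ fixes $\nu$.

It follows that $\pi_{s*}\mathcal M=0$ for each standard $\mathbb P^1$-fibration $\pi_s$ of either factor of $\cB\times\cB$. Hence $\mathcal M(\rho,\rho)$ is fixed by every $\pi_s^*\pi_{s*}$. By Demazure's theorem, the composite of these functors along a reduced word for $w_0$ on each factor is $\cO\otimes R\Gamma$. Thus $\mathcal M\cong\cO(-\rho,-\rho)\otimes U$ for a complex $U$ of representations.

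The fibrewise linear functions on $\Nt\times\Nt$ act by zero on the cohomology sheaves, because $H^0(\cB,\Omega^1)=0$. So the $U^n=H^n(U)$ are finite-dimensional, and $L$ is an iterated extension of the $\Theta(\kk)\otimes U^n[-n]$.

By \eqref{eq:assoc} we have $\Theta(\kk)*\Theta(\kk)=\Theta(\Psi\delta)$. By Lemma \ref{lem:wak}, the extreme cohomology groups of $\Psi\delta$ are $\kk$, in degrees $-2N$ and $0$. Let $n$ be the largest or the smallest index with $U^n\ne0$. Compare the corresponding extreme cohomology sheaves in the formula \eqref{eq:L} for $L*L$. We get $2n=n$ and $U^n\otimes U^n\cong U^n$. Therefore $U=\kk$.
\end{proof}

\begin{corollary}\label{cor:formal}
For every nilpotent $e$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Theta\Psi(\cF)\cong L*\cF*L$, and $\mu_e(\cF*L*\cF')\cong\mu_e(\cF)\otimes\mu_e(\cF')$. In particular, $\tau_e(L*\cF*L)=\tau_e(\cF)$.
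\item $\tau_e(\nabla_w)+\ell(w)$ depends only on the double coset $W_fwW_f$.
\item $\beta_e(\Delta_{w^{-1}})=-2N-\tau_e(\nabla_w)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from \eqref{eq:assoc}, Lemma \ref{lem:L} and $\tau_e(\delta)=0$.

For $u\in W_f$, part (i) and \eqref{eq:L} give
\[
\mu_e(\delta)\otimes\mu_e(\nabla_u*\cF)\cong\mu_e(\delta)\otimes\mu_e(\cF)[\ell(u)].
\]
So convolving with $\nabla_u$ lowers $\tau_e$ and $\beta_e$ by $\ell(u)$, and convolving with $\Delta_u$ raises them by $\ell(u)$. The same holds on the right. Every $w$ can be written as $uw'u'$ with lengths adding, where $u,u'\in W_f$ and $w'$ is minimal in the double coset. This proves (ii), and it shows that $\beta_e(\Delta_{w^{-1}})-\ell(w)$ is also constant on double cosets.

It is therefore enough to prove (iii) for $w=t_\lambda$ with $\lambda$ dominant. In that case $\nabla_w=J_\lambda$ and $\Delta_{w^{-1}}=J_{-\lambda}$. Serre duality pairs $\Omega^p(\lambda)$ with $\Omega^{N-p}(-\lambda)$, compatibly with contraction. By Lemma \ref{lem:wak}, it identifies $\mu^n_e(J_\lambda)^*$ with $\mu_e^{-2N-n}(J_{-\lambda})$.
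\end{proof}

\section{The spherical case}\label{sec:bounds}

\subsection{Stalks of costandard sheaves}
We first prove a crude bound and then sharpen it by taking powers.

\begin{lemma}\label{lem:crude}
For fixed $e$, the numbers $\tau_e(J_\lambda)$ with $\lambda$ dominant are bounded above.
\end{lemma}

\begin{proof}
Let $\mathbb G_m$ act through $h$. Let $\mathcal K=(\Omega^N\to\dots\to\cO)$ be the Koszul complex of the vector field $e$, in degrees $[-N,0]$. It becomes equivariant after we raise the weights of $\Omega^p$ by $2p$. By Lemma \ref{lem:wak}, $\mu^n_e(J_\lambda)$ is the sum over $-N\le i\le N$ of the parts of weight $n-i+2N$ in $\mathbb H^i(\cB,\mathcal K(\lambda))$. The cohomology sheaves of $\mathcal K$ are supported on the Springer fibre $\cB_e$. So it suffices to bound from above the weights of
\[
M=\bigoplus_{\lambda\text{ dominant}}H^\bullet(\cB,\mathcal G(\lambda)),
\]
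where $\mathcal G$ is a $\mathbb G_m$-equivariant coherent sheaf supported on $\cB_e$.

Let $\varpi_i$ be the fundamental weights, and put $V_i=H^0(\cB,\cO(\varpi_i))$ and $\mathbb A=\bigoplus_iV_i^*$. The total space of $\bigoplus_i\cO(-\varpi_i)$ is closed in $\cB\times\mathbb A$, so it is proper over $\mathbb A$. Hence $M$ is a finitely generated $\cO(\mathbb A)$-module, supported on the image of the part of the total space over $\cB_e$.

The fibre of $\cO(-\varpi_i)$ at $\mathfrak b$ is the $\mathfrak b$-stable line in $V_i^*$, and $e$ kills this line if $e\in\mathfrak b$. So $M$ is supported on $\ker e\subset\mathbb A$, which has only nonnegative weights. Linear functions of positive weight vanish on $\ker e$, and so they act nilpotently on $M$. The remaining linear functions do not raise weights. Thus the weights of $M$ are bounded above.
\end{proof}

\begin{proposition}\label{prop:upper}
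For every $\cF\in D^b_I(X)$ and every nilpotent $e$, we have $\tau_e(\cF)\le\tp(\cF)$. Moreover, $\beta_e(\Delta_w)\ge-2N$ for all $w\in W$.
\end{proposition}

\begin{proof}
Each double coset contains some $t_\lambda$ with $\lambda$ dominant, and lengths within a double coset differ by at most $2N$. By Lemma \ref{lem:crude} and Corollary \ref{cor:formal}(ii), there is a constant $C$ with $\tau_e(\nabla_w)\le C$ for all $w$. Hence $\tau_e(\cF)\le C$ whenever $\tp(\cF)\le0$.

For such an $\cF$, form $\cF*L*\cF*\dots*L*\cF$ with $n$ copies of $\cF$. It has $\tp\le0$ by \eqref{eq:subadd}, and its $\tau_e$ is $n\tau_e(\cF)$ by Corollary \ref{cor:formal}(i). So $n\tau_e(\cF)\le C$ for all $n\geq1$, and $\tau_e(\cF)\le0$. The first claim follows by shifting. The second then follows from Corollary \ref{cor:formal}(iii).
\end{proof}

\subsection{A vanishing lemma}
We have $\Ext^\bullet_E(\kk,\kk)=\cO(\g)$, with linear functions in degree $2$. This algebra acts centrally on all $\Ext$ groups of $E$-modules.

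\begin{lemma}\label{lem:vanish}
Let $P\in\cS$. Suppose that the $\cO(\g)$-module $\Ext^\bullet_E(\kk,P)$ is supported on the nilpotent cone $\cN$, and that $\tau_e(P)\le\dim\g$ for every nilpotent $e$. Then $\Hom_\cS(\kk,P[i])=0$ for $i>0$.
\end{lemma}

\begin{proof}
Take $P$ finite-dimensional. Let $\xi_a$ be a basis of $\g$, with coordinates $x_a$. Then $\Ext^\bullet_E(\kk,P)$ is the cohomology of $P\otimes\cO(\g)$ with differential $D=d+\sum_a\iota_{\xi_a}x_a$. Regard the grading as an action of $\mathbb G_m$, and put $H=G^\vee\times\mathbb G_m$. Let $\mathcal P^n$ be the $H$-equivariant bundle $P\otimes\cO_{\g}$ with its $\mathbb G_m$-weights lowered by $n$. Then $(\mathcal P^\bullet,D)$ is a complex of vector bundles, and
\[
\Hom_\cS(\kk,P[i])=H^i(\g/H,\mathcal P^\bullet).
\]
The complex is unbounded. This is harmless, because the stacks below have finite cohomological dimension.

By hypothesis $\mathcal P^\bullet$ is exact outside $\cN$. So it suffices to show that its local cohomology along each nilpotent orbit $O$ vanishes in positive degrees. Let $c$ be the codimension of $O$ in $\g$, and let $\mathsf N$ be its normal bundle. The local cohomology is a filtered colimit of iterated extensions of the complexes
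\begin{equation}\label{eq:loc}
R\Gamma\big(O/H,\ \mathcal P^\bullet|_O\otimes\Sym^m\mathsf N\otimes\det\mathsf N\big)[-c],\qquad m\ge0 .
\end{equation}

Fix $e\in O$. Its stabilizer in $H$ has a Levi factor containing the cocharacter $\gamma(z)=(z^h,z)$. The unipotent radical is that of the centralizer of $e$ in $G^\vee$; call its Lie algebra $\mathfrak u$. The cohomology in \eqref{eq:loc} is a summand of the part of $\gamma$-weight zero in the Lie algebra cohomology of $\mathfrak u$. We estimate the $\gamma$-weights.
\begin{itemize}
\item The space $H^n(\mathcal P^\bullet|_e)$ is $\mu_e(P)$, with the part of degree $k$ placed in weight $k-n$. Its weights are $\le\dim\g-n$.
\item Let $n_1,\dots,n_c$ be the highest weights of the $\mathfrak{sl}_2$-summands of $\g$. The space $\mathsf N_e=\g/[e,\g]$ has weights $-n_i-2$. So $\Sym^m\mathsf N_e$ has weights $\le0$. Since $\sum_i(n_i+1)=\dim\g$, the line $\det\mathsf N_e$ has weight $-\dim\g-c$.
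\item The weights of $\mathfrak u$ are positive, so $\bigwedge^p\mathfrak u^*$ has weights $\le-p$.
\end{itemize}
The term
\[
\textstyle\bigwedge^p\mathfrak u^*\otimes H^n(\mathcal P^\bullet|_e)\otimes\Sym^m\mathsf N_e\otimes\det\mathsf N_e
\]
contributes to \eqref{eq:loc} in degree $n+p+c$, and its weights are $\le-(n+p+c)$. So weight zero occurs only in degrees $\le0$.
\end{proof}

\begin{proposition}\label{prop:spherical}
For $\cF\in D^b_I(X)$ we have $\tp(L*\cF*L)=\max_e\tau_e(\cF)$, where $e$ runs over the nilpotent elements.
\end{proposition}

\begin{proof}
The inequality ``$\ge$'' follows from Corollary \ref{cor:formal}(i) and Proposition \ref{prop:upper}.

For the converse, it is enough to show that $\tp(L*\cF*L)\le0$ when all $\tau_e(\cF)\le0$. Fix $w\in W$, and put $Q=\Psi(\Av\Delta_w)$ and $P=\Psi(\cF)\otimes Q^*$. By adjunction,
\[
\Hom_{I_u}(\Delta_w,L*\cF*L[i])=\Hom_\cS(Q,\Psi\cF[i])=\Hom_\cS(\kk,P[i]).
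\]
We check the two hypotheses of Lemma \ref{lem:vanish} for $P$.

The object $\Av\Delta_w$ is built from the $\Delta_w[j]$ with $0\le j\le r$. So Proposition \ref{prop:upper} gives $\beta_e(Q)\ge-2N-r=-\dim\g$. Hence $\tau_e(P)\le\dim\g$.

The space $\Hom^\bullet_\cS(Q,Q)=\Hom^\bullet_{I_u}(\Delta_w,\Theta Q)$ is a costalk of a constructible complex, so it is finite-dimensional. Every invariant polynomial of positive degree therefore has a power that kills $\mathrm{id}_Q$. That power also kills $\Ext^\bullet_E(Q,\Psi\cF)=\Ext_E^\bullet(\kk,P)$. So this module is supported on $\cN$.
\end{proof}

\section{Canonical cells and the general case}\label{sec:cells}

\subsection{Reduction to the spherical case}
Convolution with $L$ loses information: for example, it kills $T_s$ for $s\in S_f$. The top degree can be recovered by first applying a suitable $\nabla_x$.

\begin{proposition}\label{prop:detect}
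For $\cF\in D^b_I(X)$ we have $\tp(\cF)=\max_{x\in\Sigma}\tp(L*\nabla_x*\cF)$.
\end{proposition}

\begin{proof}
The inequality ``$\ge$'' is \eqref{eq:subadd}. For the converse, we may decompose $\cF$ over the components of $X$ and convolve on the right with some $\nabla_\omega$, $\omega\in\Omega$. So assume that $\cF$ lives on the neutral component and that $\tp(\cF)=0$.

\emph{Step 1. There are $x\in\Sigma$ and $z\in{}^fW$ with $m_z^0(\nabla_x*\cF)\ne0$.}

By \eqref{eq:topm}, the minimal tilting complex of $\cF$ ends with $T^{-1}\to T^0$, where $T^0\neq0$ and the differential lies in the radical. Choose an indecomposable summand $T_{x_0}$ of $T^0$, and let $y\in\Sigma_0$ and $z\in{}^fW$ be given by Lemma \ref{lem:cells} for $x_0$. Decompose $T^{-1}$ and $T^0$ into indecomposables. By Theorem \ref{thm:BY}, the spaces $m_z(\theta_yT^{-1})$ and $m_z(\theta_yT^0)$ are then graded, in degrees $\ge-a(z)$. The second is nonzero in degree $-a(z)$.

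The map between these spaces is a sum of maps of positive degree, so it is not surjective. Thus $m_z^0(\theta_y\cF)\ne0$. Since $\theta_y\cF$ is an iterated extension of objects $\nabla_x*\cF$ with $x\le y$, the claim follows.

\emph{Step 2. Put $\cF'=\nabla_x*\cF$. Then $m_z^0(L*\cF')\ne0$.}

We have $\tp(\cF')\le0$. Let $s\in S_f$. Every summand $T_{z'}$ of an object $\theta_sT$ has $sz'<z'$, whereas $sz>z$. So $m_z^0(\theta_s\cF')=0$. The exact sequence
\[
m_z^0(\theta_s\cF')\to m^0_z(\nabla_s*\cF')\to m_z^1(\cF')=0
\]
gives $m_z^0(\nabla_s*\cF')=0$. For $u\in W_f$ of length at least two, we have $m_z^{\ell(u)-1}(\nabla_u*\cF')=0$ by \eqref{eq:subadd} and \eqref{eq:topm}.

Hence $m_z^{-1}$ vanishes on $\nabla_u[\ell(u)]*\cF'$ for all $u\in W_f\smallsetminus\{1\}$, and so on the cone of $\cF'\to L*\cF'$. It follows that $m_z^0(\cF')$ injects into $m_z^0(L*\cF')$. By \eqref{eq:topm}, $\tp(L*\cF')\ge0$.
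\end{proof}

Inversion on the loop group reverses convolution, preserves $L$ and $\tp$, and sends $\nabla_w$ to $\nabla_{w^{-1}}$. So Proposition \ref{prop:detect} also holds on the right. Applying it on both sides and using Proposition \ref{prop:spherical}, we get
\begin{equation}\label{eq:formula}
\tp(\cF)=\max_{x,y\in\Sigma}\ \max_{e\in\cN}\ \tau_e(\nabla_x*\cF*\nabla_y).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We begin with (a), in either category. One direction is Proposition \ref{prop:BMF}. That proposition also gives $\nabla_w\in\bD^{\le0}$, since $R\nabla_w$ is perverse. So if $\cF\in\bD^{\ge0}$, then $\Hom(\nabla_w,\cF[i])=0$ for $i<0$, and Lemma \ref{lem:radon} applies.

We turn to (b), for equivariant $\cF$. By Lemma \ref{lem:radon}, condition (i) says that $\tp(\cF)\le0$. It implies (ii) by \eqref{eq:subadd} and Proposition \ref{prop:upper}. Clearly (ii) implies (iii), and (iii) implies (i) by \eqref{eq:formula}. These conditions imply (iv) by Proposition \ref{prop:BMF}.

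To see that (iv) implies (iii), we must show that $\tau_0(\nabla_x*\cF*\nabla_y)\le0$ for $\cF\in\bD^{\le0}$. For $P\in\cS$, we have $\tau_0(P)\le0$ exactly when $\Hom(P,V[i])=0$ for all $V\in\mathrm{Rep}(G^\vee)$ and all $i<0$. Put $\mathcal H=\Delta_{x^{-1}}*\Theta(V)*\Delta_{y^{-1}}$. For any $\mathcal G\in D^b_I(X)$,
\begin{equation}\label{eq:adj}
\Hom_\cS\big(\Psi(\nabla_x*\mathcal G*\nabla_y),V[i]\big)=\Hom(\mathcal G,\mathcal H[i]).
\end{equation}
For $\mathcal G=\nabla_w$ and $i<0$, the left side vanishes by Proposition \ref{prop:upper}. So $\mathcal H\in\bD^{\ge0}$, by Lemma \ref{lem:radon} and part (a). The right side therefore vanishes for $\mathcal G=\cF$ and $i<0$, as required.

Finally, for $\cF\in D^b_{I_u}(X)$ we apply (b) to $\Av\cF$, which has the same $\tp$ and the same highest NCS degree as $\cF$.
\end{proof}

\begin{remark}
Let $G=\mathrm{PGL}_2$ and let $V$ be the two-dimensional representation. Up to translation by an element of $\Omega$, the sheaf $\IC_{s_1s_0}$ is $L*\cZ_V[-1]=\Theta(V)[-1]$. By \eqref{eq:assoc}, the orbit $e=0$ contributes $1$ to \eqref{eq:formula} and the regular orbit contributes $2$. This accounts for the perverse cohomology in degree $2$ found in \cite[\S3.4]{BMF}.
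\end{remark}

\subsection{The category of perverse sheaves on $Y$}
Let $\mathcal U$ be the class of complexes of equivariant bimodules that satisfy condition (b)(iv) of Theorem \ref{thm:main}, in its $I_u$-equivariant form. Let $\mathcal T$ be the full subcategory of those $M\in\mathcal U$ with $\Hom(M,M'[1])=0$ for all $M'\in\mathcal U$. Both are defined in terms of $G^\vee$.

\begin{corollary}\label{cor:heart}
The category $\mathrm{Perv}_{I_u}(Y)$ is equivalent to the category of contravariant linear functors from $\mathcal T$ to finite-dimensional vector spaces.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $\mathcal U$ consists of the objects with $\tp\le0$. Tilting sheaves lie in $\mathcal T$, because $\Hom(T_x,\nabla_w[i])=0$ for $i>0$. Conversely, by \eqref{eq:topm} any $M\in\mathcal U$ fits into a triangle $T^0\to M\to M'[1]$ with $T^0$ tilting and $M'\in\mathcal U$. If $M\in\mathcal T$, then $M$ is a summand of $T^0$. So $\mathcal T$ is the category of tilting sheaves.

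On an open union of finitely many orbits $Y_x$, the corresponding objects $RT_x$ are the indecomposable projectives. The claim follows by Morita theory and passage to the limit over these open sets.
\end{proof}

\section{Central twists and convolution-exact sheaves}

Let $n_e(V)$ be the largest $h$-weight of $V$. For an irreducible $V_\lambda$ it is $\langle\lambda,h\rangle$, with $h$ chosen dominant. Since $\Psi(\cF*\cZ_V)=\Psi(\cF)\otimes V$, formula \eqref{eq:formula} gives, for $\cF\in D^b_{I_u}(X)$,
\begin{equation}\label{eq:hecke}
\tp(\cF*\cZ_V)=\max_{x,y\in\Sigma}\ \max_{e\in\cN}\ \big(\tau_e(\nabla_x*\Av\cF*\nabla_y)+n_e(V)\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:perfect}}

\begin{proof}
Suppose $\cF$ is perfect, and let $P=\Psi(\nabla_x*\Av\cF*\nabla_y)$. Sum \eqref{eq:adj} over all irreducible $V$. This identifies $\Ext^\bullet_E(P,\kk)$ with the non-equivariant $\Ext^\bullet$ on $\St'$ from $\cF$ to a coherent complex, so it is bounded. Hence $P$ is a perfect $E$-module. For $e\ne0$ the differential $\iota_e$ is acyclic on $E$, so $\mu_e(P)=0$.

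The same vanishing holds for $\cF*\cZ_V$, which has the same NCS degrees as $\cF$. So (ii) follows from parts (a) and (b)(iv) of Theorem \ref{thm:main}. Clearly (ii) implies (iii).

Assume (iii). For $e\ne0$ the numbers $n_e(V)$ are unbounded. So \eqref{eq:hecke} shows that $\mu_e(\nabla_x*\Av\cF*\nabla_y)=0$ for all $e\ne0$ and $x,y\in\Sigma$. Truncating a projective resolution of bimodules gives triangles $\cF_n\to\cF\to\cF_n'$ with $\cF_n$ perfect and $\cF'_n\in\bD^{\le-n}$.

The stalks at $e\ne0$ vanish for $\cF$ and for $\cF_n$, and hence for $\cF_n'$. By Theorem \ref{thm:main}, $\tp(\cF'_n)\le-n$. Since $\cF$ is a bounded complex of tilting sheaves, $\Hom(\cF,\cF_n')=0$ for large $n$. Then $\cF$ is a summand of $\cF_n$, and so it is perfect.
\end{proof}

\subsection{Proof of Theorem \ref{thm:parahoric}}

\begin{proof}
For $S'=S_f$, statement (i) is \cite[Theorem 1.3]{BMF} followed by $I_u$-averaging, which preserves tilting sheaves. Conjugating by $\nabla_\omega$ for $\omega\in\Omega$ shows that (iii) implies (i). Central sheaves are convolution-exact \cite{G}, so (i) implies (ii).

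Assume (ii). Let $W'$ be the group generated by $S'$, with longest element $w'$. Then $\theta_{S'}\cZ_V=T_{w'}*\cZ_V$ has $\tp\le0$ for all $V$. By Theorem \ref{thm:perfect}, $T_{w'}$ is perfect.

For $M\in D^b\mathrm{Coh}^{G^\vee}(\St')$, let $\varepsilon(M)$ be the generic Euler rank of $\mathrm{pr}_{2*}M=\Av_\psi M$. The object $\Av_\psi\nabla_w$ depends only on $W_fw$ \cite{AB}. Also, $\nabla_{t_\lambda}$ has the same class in $K_0$ as $J_\lambda$, and $\Av_\psi J_\lambda=\cO(\lambda)$. So $\varepsilon(\nabla_w)=1$ for all $w$. A costandard filtration of $T_{w'}$ contains each $\nabla_u$, $u\in W'$, exactly once, and thus $\varepsilon(T_{w'})=|W'|$.

On the other hand, $\St'$ is connected, and $\mathrm{pr}_2$ is finite flat of degree $|W_f|$ over the regular orbit. So $|W_f|$ divides $\varepsilon(M)$ for every perfect $M$. The finite group $W'$ embeds in $W_f$, and we conclude that $W'\cong W_f$. This means that $W'$ is the stabilizer of a special vertex of the fundamental alcove. Since $G$ is adjoint, $\Omega$ permutes these vertices transitively, which gives (iii).
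\end{proof}

\subsection{Every orbit is needed}

\begin{proposition}\label{prop:sharp}
Let $O$ be a nonzero nilpotent orbit. There is an object $\cF\in D^b_I(X)$ in $\bD^{\le0}$ such that $\tau_e(\nabla_x*\cF*\nabla_y)\le0$ for all nilpotent $e\notin O$ and all $x,y\in W$, but $R\cF\notin\pD^{\le0}(Y)$.
\end{proposition}

\begin{proof}
Take the Koszul complex on a finite-dimensional graded $G^\vee$-stable space of generators for the ideal of $\overline O$. It is a perfect equivariant dg $\cO(\g)$-module. By Koszul duality it has the form $\mathrm{RHom}_E(\kk,P)$ for some $P\in\cS$. Then $\mu_e(P)\ne0$ exactly when $e\in\overline O$.

Put $\cF_n=\Theta(P\otimes V_{n\rho})$. Its NCS degrees do not depend on $n$. By \eqref{eq:assoc} and the bound $\tau_e(\nabla_x)\le0=\tau_e(\delta)$,
\[
\max_{x,y\in W}\tau_e(\nabla_x*\cF_n*\nabla_y)=\tau_e(P)+n\cdot n_e(V_\rho).
\]
Let $e\in O$ and $e'\in\overline O\smallsetminus O$. The number $n_e(V)$ is the largest $m$ with $e^m\ne0$ on $V$. So $n_{e'}(V_\lambda)\le n_e(V_\lambda)$ for every dominant $\lambda$. The dominant elements $h$ attached to $e$ and $e'$ differ, so the inequality is strict for $\lambda=\rho$.

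For large $n$, the contribution of $O$ therefore exceeds those of all other orbits, and it also exceeds the highest NCS degree of $\cF_n$. A suitable shift of $\cF_n$ has the required properties, by Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{BBM}

\bibitem[AH]{AH} P.~Achar and W.~Hardesty, \emph{Silting complexes of coherent sheaves and the Humphreys conjecture}, arXiv:2106.04268.

\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015).

\bibitem[AB]{AB} S.~Arkhipov and R.~Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. 170 (2009).

\bibitem[BBM]{BBM} A.~Beilinson, R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. 4 (2004).

\bibitem[B06]{B06} R.~Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and $t$-structures on derived categories of coherent sheaves}, Invent. Math. 166 (2006).

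\bibitem[B16]{B} R.~Bezrukavnikov, \emph{On two geometric realizations of an affine Hecke algebra}, Publ. Math. IH\'ES 123 (2016); corrected version arXiv:1209.0403.

\bibitem[BL]{BL} R.~Bezrukavnikov and I.~Losev, \emph{Dimensions of modular irreducible representations of semisimple Lie algebras}, J. Amer. Math. Soc. 36 (2023).

\bibitem[BM]{BM} R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013).

\bibitem[BMF]{BMF} R.~Bezrukavnikov and C.~Morton-Ferguson, \emph{Perverse sheaves and $t$-structures on the thin and thick affine flag varieties}, arXiv:2409.16259.

\bibitem[BY]{BY} R.~Bezrukavnikov and Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory 17 (2013).

\bibitem[G]{G} D.~Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. 144 (2001).

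\bibitem[GLR]{GLR} D.~Gaitsgory, V.~Lafforgue and S.~Raskin, \emph{Tempered vs generic automorphic functions and the canonical filtration on automorphic functions}, arXiv:2603.26925.

\bibitem[L87]{L87} G.~Lusztig, \emph{Cells in affine Weyl groups, II}, J. Algebra 109 (1987).

\bibitem[L03]{L03} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, AMS, 2003.

\bibitem[LX]{LX} G.~Lusztig and N.~Xi, \emph{Canonical left cells in affine Weyl groups}, Adv. Math. 72 (1988).

\bibitem[MR]{MR} I.~Mirkovi\'c and S.~Riche, \emph{Iwahori--Matsumoto involution and linear Koszul duality}, arXiv:1301.4098.

\bibitem[T]{T} J.~Taylor, \emph{The tilting property of Whittaker averaged central sheaves}, arXiv:2606.25387.

\bibitem[Y]{Y} Z.~Yun, \emph{Weights of mixed tilting sheaves and geometric Ringel duality}, Selecta Math. 14 (2009).

\end{thebibliography}

\end{document}
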